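\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\w}{{\mathsf w}}
\newcommand{\un}{{\mathsf u}}
\newcommand{\per}{\mathop{\mathrm{per}}}
\newcommand{\LE}{\mathop{\mathrm{LE}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\title{Sharp deviation probabilities for global events\\ on the two-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
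\maketitle

\begin{abstract}
We estimate the probability that the local times of the simple random walk on $\Z_n^2$ obey a given local rule everywhere, at a time when they typically do not. For a monotone rule, let $t_mm^2$ be the median time at which it starts, or ceases, to hold on a smaller torus $\Z_m^2$. We prove that on $\Z_n^2$ the probability passes through the level $\exp(-\Theta(n^2/m^2))$ at time $n^2(t_m+O(\sqrt{t_m}))$. The constants are universal, apart from an explicit regularity term in the upper bound. A version of the lower bound holds for all local rules, monotone or not. As applications, we find the deviation exponents of the maximal and minimal local times, the blanket time, and the largest uncovered disk. The main tool is a finitely dependent field dominated by the walk, built using van der Waerden's inequality for permanents.
\\[.3cm]\textbf{Keywords:} simple random walk, global events, soft local times, permanent, loop measure, local lemma
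\\[.3cm]\textbf{AMS 2020 subject classifications:} Primary 60G50; secondary 60F10, 60J55
\end{abstract}

\section{Introduction and main results}
\label{s_intro}

Let $(X_s)$ be the discrete-time simple random walk on the torus $\Z_n^2$, started from the uniform distribution. Its field of local times is $\ell_T(x)=\#\{0\le s<T:X_s=x\}$.

Fix an integer $\vr\ge1$ and a set $\G\subset\Z_+^{\{0,\ldots,\vr-1\}^2}$ of allowed patterns. For a set~$A$ of sites, let $E^A$ be the set of fields~$\ell$ such that $\ell(x+\cdot)\in\G$ whenever $x+\{0,\ldots,\vr-1\}^2\subset A$. We call $E=(E^A)$ a \emph{global event of range~$\vr$}. These are the global events of Collin and Popov~\cite{CP26} whose failure can be detected in a window of side~$\vr$. We say that $E$ is increasing, decreasing or monotone when $\G$ is. Here are some examples:
\begin{itemize}
\item[(i)] every site is visited more than $u$ times (increasing; $u=0$ is covering);
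\item[(ii)] no site is visited more than $u$ times (decreasing);
\item[(iii)] every disk of a given radius contains a visited site (increasing), or an unvisited one (decreasing);
\item[(iv)] all local times lie in a given interval (not monotone).
\end{itemize}
We measure time in units of the volume, and put
\[
 p(n,t)=\IP\big[\ell_{\lfloor tn^2\rfloor}\in E^{\Z_n^2}\big]
 \quad\text{for }t\ge0,\qquad p(n,t)=0\quad\text{for }t<0.
\]

For a field generated by \emph{independent excursions} between two disks, it is shown in~\cite{CP26} that the deviation probabilities of monotone global events are governed by their typical behaviour on other scales. That paper leaves aside the walk on the torus, as well as non-monotone events. The torus is different in nature: the total time is fixed, so one region can only be favoured at the expense of another. Our goal is to treat this case.

For a monotone event, set $\sigma=1$ if it is increasing and $\sigma=-1$ if it is decreasing. Its \emph{threshold} on the scale~$m$ is
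\[
 t_m=\inf\{t\ge 0:p(m,t)\ge\tfrac12\}\ \ (\sigma=1),\qquad
 t_m=\sup\{t\ge 0:p(m,t)\ge\tfrac12\}\ \ (\sigma=-1),
\]
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$. The variation of the thresholds just below that scale is measured by
\begin{equation}
\label{df_K}
 K_m=1\vee\max_{m/\sqrt{t_m}\le m'\le m}\ \frac{m'}{m}\cdot\frac{|t_m-t_{m'}|}{\sqrt{t_m}}.
\end{equation}

\begin{theo}
\label{t_main}
There exist universal constants $c,C>0$ with the following property. Consider any monotone global event of range~$\vr$, and assume that $C^2\le t_m<\infty$, $m\ge C\vr\sqrt{t_m}$ and $n\ge Cm$. Then
\begin{equation}
\label{eq_lower}
 p\big(n,\,t_m+\sigma C\sqrt{t_m}\big)\ge\exp\Big(-C\frac{n^2}{m^2}\Big),
\end{equation}
and, if $K_m<\infty$,
\begin{equation}
\label{eq_upper}
 p\big(n,\,t_m-\sigma CK_m\sqrt{t_m}\big)\le\exp\Big(-c\frac{n^2}{m^2}\Big).
\end{equation}
\end{theo}

In words, one finds the scale~$m$ on which the event is borderline typical, and the cost is a \emph{constant} per $m\times m$ block. There is no logarithmic loss in the exponent. The shift $\sqrt{t_m}$ is of the order of the ordinary fluctuations of the mean local time on one half of the torus. The constants do not depend on the event, which may therefore vary with~$n$.

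The quantity $K_m$ plays the role of the regularity assumption in Theorem~1.1 of~\cite{CP26}. It is bounded if $|\sqrt{t_m}-\sqrt{t_{m'}}|=O(m/m')$. It is $o(\sqrt{t_m})$ as soon as $t_{m'}\sim t_m$ in the range of~\eqref{df_K}, and this suffices to find exponents. It accounts for the possibility that the walk neglects a small region in order to help the rest of the torus. The assumption on the range is also natural: without it, an event could be vacuous on the scale~$m$ and impossible on the scale~$n$.

The lower bound does not really depend on monotonicity. For a constant $A_0$, let $\bar\IP_{n,t}$ be the law of $\ell_T$, where $T$ is independent of the walk and uniform among the integers with
\begin{equation}
\label{window}
 |T-tn^2|\le A_0\sqrt t\,n^2.
\end{equation}
Put $\bar p(n,t)=\bar\IP_{n,t}[E^{\Z_n^2}]$.

\begin{theo}
\label{t_general}
There exist universal constants $A_0,\eps_0,C>0$ such that, for every global event of range~$\vr$, monotone or not, and all $t\ge C$ and $n\ge m\ge C\vr$,
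\[
 \bar p(m,t)\ge1-\eps_0\qquad\text{implies}\qquad
 \bar p(n,t)\ge\exp\Big(-C\frac{n^2}{m^2}\Big).
\]
\end{theo}

We do not identify the constants in the exponents, and we do not give a general upper bound for non-monotone events.

Let us now discuss earlier work. The typical cover time was found to leading order in~\cite{DPRZ04} and to second order in~\cite{A21,BK17}. Limit laws were recently obtained in~\cite{LS26} for wired domains, in~\cite{Zh26} for the discrete torus, and in~\cite{DRZ26} for Brownian motion. The typical extrema of local times were found in~\cite{A15}. The closest result on deviations is due to Comets, Gallesco, Popov and Vachkovskaia~\cite{CGPV13}: the torus is covered in a fraction~$\theta$ of the typical time with probability $\exp(-n^{2(1-\sqrt\theta)+o(1)})$. Their lower bound rests on a strategy specific to covering. See also~\cite{Z18} for concentration of cover times, and~\cite{LSX26,LZ26} for deviations in dimensions $d\ge3$. A companion paper on the torus is announced in~\cite{CP26}; we have not seen it. We know of no earlier estimate of this kind on $\Z_n^2$ for decreasing or non-monotone events.

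The upper bound starts, like those of~\cite{CGPV13,CP26}, by decoupling disjoint boxes with soft local times~\cite{PT15}. We control all the decoupling errors at once by a spectral estimate, and then run a counting argument over scales.

The lower bound is the main difficulty. Treating the blocks one after another costs at least of order~$t$ per block. The FKG inequality does not survive fixing the total time. Moreover, for a decreasing event one cannot freely add pieces of trajectory. Instead, we cut the walk at about $t$ points per block and make these points independent. The price of reconnecting them is a product of permanents, which is only a constant per block. The cycles that result are merged into one path using the loop-measure identity behind Wilson's algorithm~\cite{LL10,W96}. This gives a finitely dependent field that is dominated by the walk, on the small torus and on the large one alike. The Lov\'asz local lemma then passes from one torus to the other.

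In what follows, $c$ and $C$ denote positive constants that may change at each occurrence. They are universal unless stated otherwise. Distances and the balls $\B(x,r)$ refer to the $\ell^\infty$-norm, and $P$ is the transition operator of the walk. Section~\ref{s_appl} contains the applications, Section~\ref{s_prelims} the tools, and Section~\ref{s_proofs} the proofs of the two theorems.

\section{Applications}
\label{s_appl}

In this section $T_\theta=\lfloor\frac4\pi\theta n^2\ln^2n\rfloor$.

\subsection{Extrema of local times}

By~\cite{A15,DPRZ04}, for every $\theta>0$ we have, in probability,
\begin{equation}
\label{typical}
 \frac{\max\ell_{T_\theta}}{\ln^2n}\to\frac4\pi(\sqrt\theta+1)^2,
 \qquad
 \frac{\min\ell_{T_\theta}}{\ln^2n}\to\frac4\pi(\sqrt\theta-1)_+^2,
\end{equation}
and the cover time is $(1+o(1))T_1$. The walk in~\cite{A15} runs in continuous time up to an inverse local time. This makes no difference at leading order, by concentration of that time and of sums of holding times.

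\begin{cor}
\label{c_extrema}
For $\theta>0$ and $a\in(0,1)$,
\[
 \IP\Big[\max\ell_{T_\theta}\le\frac4\pi(\sqrt\theta+a)^2\ln^2n\Big]
 =\exp\big(-n^{2(1-a)+o(1)}\big).
\]
If $a\le\sqrt\theta$, the same asymptotics hold for
$\IP\big[\min\ell_{T_\theta}>\frac4\pi(\sqrt\theta-a)^2\ln^2n\big]$.
\end{cor}

\begin{proof}
Both events have range~$1$. Let $m=n^{a'+o(1)}$, with $a'$ close to~$a$. Applying~\eqref{typical} on $\Z_m^2$ (or the cover time asymptotics, if $a=\sqrt\theta$), we get
\[
 t_m=\Big(\frac4\pi\big(\sqrt\theta+\sigma(a'-a)\big)^2+o(1)\Big)\ln^2n .
\]
In particular $K_m=o(\sqrt{t_m})$. Use~\eqref{eq_lower} with $a'<a$ and~\eqref{eq_upper} with $a'>a$, and let $a'\to a$.
\end{proof}

The case $a=\sqrt\theta$ of the second statement is the theorem of~\cite{CGPV13}.

\subsection{The blanket time}

For $\delta\in(0,1)$ let $\tau_\delta=\min\{T\ge1:\min\ell_T\ge\delta\max\ell_T\}$. This is the strong blanket time~\cite{DLP12}, a variant of the blanket time of~\cite{WZ96}. Here a non-monotone event is involved.

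\begin{cor}
\label{c_blanket}
Let $\theta>0$ be such that $a:=\sqrt\theta\,\frac{1-\sqrt\delta}{1+\sqrt\delta}<1$. Then
\[
 \IP[\tau_\delta\le T_\theta]=\exp\big(-n^{2(1-a)+o(1)}\big).
\]
\end{cor}

\begin{proof}
Consider the event that all local times lie between the two values $\frac4\pi(\sqrt\theta\pm a)^2\ln^2n$, whose ratio is~$\delta$. Take $a'<a$, $m=\lfloor n^{a'}\rfloor$, and $t=\frac4\pi\theta'\ln^2n$ with $\theta'<\theta$ close enough to~$\theta$. By~\eqref{typical}, $\bar p(m,t)\to1$, and Theorem~\ref{t_general} gives the lower bound.

On $\{\tau_\delta\le T_{a^2}\}$ the torus is covered by time $T_{a^2}$, and Corollary~\ref{c_extrema} applies. Suppose next that $T_{\theta_1}\le\tau_\delta\le T_{\theta_2}$, where $a^2\le\theta_1<\theta_2\le\theta$. Since $\sqrt\delta(\sqrt{\theta_1}+a)\ge\sqrt{\theta_1}-a$, we have
\[
 \max\ell_{T_{\theta_1}}\le\tfrac4\pi(\sqrt{\theta_1}+a)^2\ln^2n
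 \quad\text{or}\quad
 \min\ell_{T_{\theta_2}}>\tfrac4\pi(\sqrt{\theta_1}-a)^2\ln^2n.
\]
Apply Corollary~\ref{c_extrema} along a fine partition of $[a^2,\theta]$.
\end{proof}

\subsection{Uncovered disks}

By Section~9 of~\cite{DPRZ04}, for $\gamma\in(0,1)$ the time needed to visit every disk of radius $n^\gamma$ is $(1+o(1))T_{(1-\gamma)^2}$ in probability. For this event and $m=n^{a+o(1)}$ with $a>\gamma$, we thus have $t_m\sim\frac4\pi(a-\gamma)^2\ln^2n$. The proof of Corollary~\ref{c_extrema} gives

\begin{cor}
If $\theta,\gamma>0$ and $\gamma+\sqrt\theta<1$, then the probability that every disk of radius $n^\gamma$ is visited by time $T_\theta$ is $\exp\big(-n^{2(1-\gamma-\sqrt\theta)+o(1)}\big)$.
\end{cor}

In these corollaries, the $o(1)$ comes only from the available information on typical behaviour. Suppose that, for a fixed increasing event, $\sqrt{t_m}=\alpha\ln m+\beta\ln\ln m+O(1)$ with $\alpha>0$. Then $K_m$ is bounded, and a bounded change of $\sqrt{t_m}$ amounts to changing $m$ by a bounded factor. Theorem~\ref{t_main} then gives $-\ln p(n,t_m)\asymp n^2/m^2$ whenever $m$ and $n/m$ are large enough. For covering, such an expansion is provided by~\cite{Zh26}.

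\section{Preliminaries: notation and three tools}
\label{s_prelims}

From now on, $r$ denotes an integer larger than a suitable universal constant.

\subsection{Soft local times}

An \emph{$r$-square} is a translate $U$ of $\{0,\ldots,r\}^2$. We write $\partial U$ for the set of sites on its four sides, and $B=B(U)$ for the corresponding translate of $[r/3,2r/3]^2\cap\Z^2$. For $u$ in the inner boundary of~$B$, let $e(u)$ be the probability that the walk from~$u$ reaches $\partial U$ before returning to~$B$. Let $\nu_u$ be the conditional law of the site where it does so.

The \emph{soup} of $U$ consists of independent Poisson processes on $\R_+$ with rates $e(u)$, one for each~$u$. Each point carries as its mark an independent walk from~$u$ stopped on $\partial U$. Let $\ell^s_U$ be the field of local times on~$B$ of the marks of the points in $[0,s]$, and put
\[
 q(r,s)=\IP[\ell_U^s\notin E^B].
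\]

Run the walk in continuous time with unit jump rate, and let $\LL_T(x)$ be the time spent at~$x$ up to time~$T$. By reversibility, when the walk is at $x\in\partial U$, it launches at rate $e(u)\nu_u(x)$ an excursion into $U$ that enters $B$ at~$u$ before returning to $\partial U$. Given disjoint squares, we can therefore construct the walk together with \emph{independent} soups as follows. The process at~$u$ is read with the clock $\langle\LL_T,\nu_u\rangle$. When this clock meets a point, such an excursion is launched, and its part from $u$ onwards is the mark of that point. This is a form of the soft local times of~\cite{PT15}.

Fix a time horizon and drop it from the notation. For a rectangle $R\supset U$, let $\un_R$ be the uniform distribution on~$R$, and put
\[
 \bar\LL(R)=\langle\LL,\un_R\rangle,\qquad
 \Delta(R)=\max_u\big|\langle\LL,\nu_u\rangle-\bar\LL(R)\big|.
\]

\begin{lem}
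\label{l_SLT}
Let $U_1,\ldots,U_k$ be disjoint squares of sides $r_1,\ldots,r_k\le r$, and let $R_i\supset U_i$ be rectangles with sides at most $\kappa r_i$.
\begin{itemize}
\item[(i)] If the $R_i$ are disjoint, then for any horizon and any $\lambda\ge0$,
\[
 \IE\exp\sum_{i=1}^k\big(\lambda\Delta(R_i)-C_\kappa\lambda^2\bar\LL(R_i)\big)\le2^k,
\]
where $C_\kappa$ depends only on~$\kappa$.
\item[(ii)] Let $T,S\ge1$ be integers. There are a copy $\ell$ of $\ell_T$ and an event $\OO$, both defined from the walk using only $r,S,T$, such that
\begin{equation}
\label{prob_O}
 \IP[\OO^c]\le Ce^{-cS/r^2}+Ce^{-cS^2/(T+S)}
\end{equation}
and, on $\OO$, we have $\ell\le\ell_{U_i}^{\bar\LL(R_i)+\Delta(R_i)}$ on $B(U_i)$ for all~$i$. Here the horizon is $T+2S$. If $T\ge2S$, the same holds with $\ell\ge\ell_{U_i}^{(\bar\LL(R_i)-\Delta(R_i))_+}$ and the horizon $T-2S$.
\end{itemize}
\end{lem}

\begin{proof}
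(i) Consider one rectangle $R$ with its $r$-square~$U$. Let $W$ be the boundary of a square halfway between $B$ and $\partial U$. For $w\in W$, let $\tilde\nu_w$ be the hitting distribution of $\partial U$ from~$w$, given that $\partial U$ is hit before~$B$. Then $\nu_u=\sum_w\rho_u(w)\tilde\nu_w$ for a probability measure~$\rho_u$.

A walk started inside a square, at distance of order $r$ from its boundary, first hits the boundary at a given site with probability $O(1/r)$. Hence $\tilde\nu_w\le C/r$. Using the same fact once the walk from $u$ is halfway to~$W$, we also get $\rho_u\le C/r$. Therefore
\begin{equation}
\label{Delta_avg}
 \Delta(R)\le\frac{C'}{|W|}\sum_{w\in W}\big|\langle\LL,\tilde\nu_w-\un_R\rangle\big| .
\end{equation}

Let $\mathcal D_R(f)=\frac14\sum(f(x)-f(y))^2$, the sum being over the edges of~$R$. The $\ell^1$ trace and Poincar\'e inequalities, followed by the Cauchy--Schwarz inequality, give
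\[
 \big|\langle f^2,\tilde\nu_w-\un_R\rangle\big|
 \le\frac{C}{r}\sum_{\{x,y\}\text{ edge of }R}|f(x)^2-f(y)^2|
 \le C\,\mathcal D_R(f)^{1/2}\langle f^2,\un_R\rangle^{1/2},
\]
with constants depending on~$\kappa$. So, for a suitable $C_\kappa$ and any choice of the signs and of the sites~$w_i$, the potential
\[
 V=\sum_i\big(\pm C'\lambda(\tilde\nu_{w_i}-\un_{R_i})-C_\kappa\lambda^2\un_{R_i}\big)
\]
satisfies $\langle f^2,V\rangle\le\sum_i\mathcal D_{R_i}(f)\le\langle f,(I-P)f\rangle$ for all~$f$. Thus $P-I+V$ is negative semidefinite. As the walk is stationary, the Feynman--Kac formula gives $\IE e^{\langle\LL,V\rangle}\le1$. Now use~\eqref{Delta_avg}, apply Jensen's inequality to the averages over~$w_i$, and sum over the signs.

(ii) For the upper domination, let $\ell$ count the visits at steps $S,\ldots,S+T-1$. Let $\OO$ be the event that the walk, lifted to $\Z^2$, moves by more than $r$ in its first $S$ steps, and that step $S+T$ is made before time $T+2S$. On $\OO$, every counted visit to $B(U_i)$ belongs to an excursion launched before the horizon.

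For the lower domination, take $\ell=\ell_T$. Let $\OO$ be the event that at most $T-S$ steps are made by time $T-2S$, and that the lifted walk moves by more than $r$ between steps $T-S$ and~$T$. On $\OO$, every excursion launched before the horizon is completed by step~$T$. In both cases~\eqref{prob_O} is standard.
\end{proof}

The next lemma replaces the probability $\frac12$ in the definition of the thresholds by one close to $0$ or~$1$.

\begin{lem}
\label{l_scale}
For every $\eta\in(0,1)$ there are constants $L,A$ such that, for every monotone global event of range $\vr$ and all $m\ge L^2\vr$ and $t\ge A^2$:
\begin{itemize}
\item[(i)] if $p(m,t)\ge\frac12$, then $p(\lfloor m/L\rfloor,\,t+\sigma A\sqrt t)\ge1-\eta$;
\item[(ii)] if $p(m,t)\le\frac12$ and $Lm\le r\le4Lm$, then $q(r,\,t-\sigma A\sqrt t)\ge1-\eta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $r<n\le\kappa r$ and $\eta'>0$. In Lemma~\ref{l_SLT}, take each $R_i$ to be the whole torus and $S$ a large multiple of $\sqrt t\,n^2$. Apply part~(i) to one square at a time, with $\lambda=t^{-1/2}$. We find $A'=A'(\kappa,\eta')$ such that, for $t\ge A'^2$ and with probability at least $1-\eta'$, the field $\ell=\ell_{\lfloor tn^2\rfloor}$ lies below independent soups at level $t+A'\sqrt t$. Likewise, it lies above independent soups at level $t-A'\sqrt t$. Consequently, if a set $D$ contains $k$ disjoint $r$-squares,
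\begin{align}
 \IP[\ell\in E^D]&\le\big(1-q(r,t+\sigma A'\sqrt t)\big)^k+\eta',\label{cmp1}\\
 \IP[\ell\notin E^B]&\le q(r,t-\sigma A'\sqrt t)+\eta'.\label{cmp2}
\end{align}
If $r=n-1\ge10\vr$, a bounded number of translates of $B$ contain all windows of side~$\vr$. Then~\eqref{cmp2} gives
\begin{equation}
\label{cmp3}
 1-p(n,t)\le C\big(q(n-1,t-\sigma A'\sqrt t)+\eta'\big).
\end{equation}

Below, $A_1\ll A_2\ll A$ are chosen after~$L$. For~(i), put $m'=\lfloor m/L\rfloor$. Inequality~\eqref{cmp1} on $\Z_m^2$, with $k=L^2$ and $\eta'=\frac14$, gives $q(m'-1,t+\sigma A_1\sqrt t)\le2L^{-2}$. We conclude by~\eqref{cmp3} on $\Z_{m'}^2$.

For~(ii), \eqref{cmp3} on $\Z_m^2$ gives $q(m-1,t-\sigma A_1\sqrt t)\ge c$. Now work on $\Z_{r+1}^2$. The set $B$ of an $r$-square contains at least $L^2/16$ disjoint $(m-1)$-squares. By~\eqref{cmp1}, for large~$L$, the event $E^B$ has probability at most $\eta/2$ at time $(t-\sigma A_2\sqrt t)(r+1)^2$. We conclude by~\eqref{cmp2}.
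\end{proof}

\subsection{A lower bound for random permanents}

The variable $W$ below is the likelihood ratio of the ``broken sample'' problem, see~\cite{BH05}. We need a uniform bound on its lower tail. Estimating a permanent by matrix scaling and van der Waerden's inequality is an idea from~\cite{LSW00}.

\begin{lem}
\label{l_perm}
Let $\alpha,\beta$ be probability measures on finite sets. Let $G(y,y')>0$ satisfy $\int G(y,\cdot)\,d\beta=\int G(\cdot,y')\,d\alpha=1$ for all $y,y'$. Assume that, for some~$\kappa$,
\[
 \iint G^{5/2}\,d\alpha\,d\beta\le\kappa,\qquad
 \alpha\big\{y:\min_{y'}G(y,y')\ge\kappa^{-1}\big\}\ge\tfrac12 .
\]
Take independent $y_1,\ldots,y_N\sim\alpha$ and $y'_1,\ldots,y'_N\sim\beta$, and put $G_{ab}=G(y_a,y'_b)$ and $W=\frac1{N!}\per(G_{ab})$. For every $\eta>0$ there are $w_0>0$ and $N_0$, depending only on $\eta$ and $\kappa$, such that $\IP[W<w_0]\le\eta$ for $N\ge N_0$.
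\end{lem}

\begin{proof}
We use two classical facts. A doubly stochastic $N\times N$ matrix has permanent at least $N!/N^N$~\cite{E81,F81}. A positive matrix $A$ can be written as $A_{ab}=x_aA'_{ab}z_b$ with $A'$ doubly stochastic and $x_a,z_b>0$~\cite{S64}. For any doubly stochastic~$D$ we have $\sum D_{ab}\ln(A'_{ab}/D_{ab})\le0$, and so
\begin{equation}
\label{vdW}
 \frac{N^N}{N!}\per A\ge\prod_ax_a\prod_bz_b\ge\exp\Big(-\sum_{a,b}D_{ab}\ln\frac{D_{ab}}{A_{ab}}\Big).
\end{equation}

Let $f_a=\frac1N\sum_bG_{ab}$ and $f'_b=\frac1N\sum_aG_{ab}$. The variables $G_{ab}-1$ are centred and pairwise uncorrelated. Hence
\begin{equation}
\label{tight}
 \Big(\sum_a(f_a-1)\Big)^2,\quad\sum_a(f_a-1)^2,\quad\sum_b(f'_b-1)^2,\quad
 \frac1{N^2}\sum_{a,b}G_{ab}^2
\end{equation}
have bounded expectations. By the Marcinkiewicz--Zygmund inequality, $\IE|f_a-1|^{5/2}=O(N^{-5/4})$. So $\max_a|f_a-1|\to0$ in probability, and the same holds for~$f'_b$. Also, the set $I$ of rows with $\min_bG_{ab}\ge\kappa^{-1}$ has at least $N/3$ elements with probability tending to one. Thus, with probability at least $1-\eta$, the quantities~\eqref{tight} are $O(1)$, both maxima are $o(1)$, and $|I|\ge N/3$. We work on this event.

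The matrix $A_{ab}=G_{ab}/(Nf_a)$ has row sums~$1$. Its column sums $s_b$ satisfy $s_b-f'_b=\frac1N\sum_aG_{ab}(f_a^{-1}-1)$. It follows that $\max_b|s_b-1|=o(1)$ and, by the Cauchy--Schwarz inequality, that $\sum_b(s_b-1)^2=O(1)$. Put
\[
 D_{ab}=A_{ab}-{\mathbf 1}\{a\in I\}\frac{s_b-1}{|I|}.
\]
Since $A_{ab}\ge(2\kappa N)^{-1}$ for $a\in I$, this matrix is nonnegative, and it is doubly stochastic. Moreover,
\[
 \sum_{a,b}D_{ab}\ln\frac{D_{ab}}{A_{ab}}\le\sum_{a,b}\frac{(D_{ab}-A_{ab})^2}{A_{ab}}
 \le6\kappa\sum_b(s_b-1)^2=O(1).
\]
Finally, $\sum_a\ln f_a\ge\sum_a(f_a-1)-\sum_a(f_a-1)^2\ge-O(1)$. As $W=\frac{N^N}{N!}\per A\cdot\prod_af_a$, the claim follows from~\eqref{vdW}.
\end{proof}

\subsection{Inserting loops into a path}

We identify a measure on fields of local times with its generating series in variables $(\zeta_x)_{x\in\Z_n^2}$. Products then correspond to convolutions, and $\preceq$ denotes the coefficientwise order. A nearest-neighbour path $\omega$ with $|\omega|$ steps has weight $\w(\omega)=4^{-|\omega|}\prod_{s<|\omega|}\zeta_{\omega_s}$. Its chronological loop erasure is $\LE(\omega)$. For a class $\mathcal C$ of loops, put
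\[
 \mu(\mathcal C)=\sum_\gamma\frac{\w(\gamma)}{|\gamma|},
\]
the sum being over the rooted loops of positive length in~$\mathcal C$. Given $r\le n$, call a loop \emph{big} if its diameter is at least~$r$. Call a path \emph{thin} if all its closed subpaths have diameter less than $r/2$.

\begin{lem}
\label{l_loops}
\begin{itemize}
\item[(i)] For any sites $y,y'$,
\[
 \sum_{\omega:y\to y',\ \omega\text{ thin}}\w(\omega)\,
 \exp\mu\big(\text{big loops meeting }\LE(\omega)\big)
 \preceq\sum_{\omega:y\to y'}\w(\omega).
\]
\item[(ii)] Suppose that, from every site, the walk hits the set $F$ within $r^2$ steps with probability at least~$c_0$. Then $\exp\mu(\text{big loops avoiding }F)$ gives mass at most $\exp\big((Cn^2-cs)/r^2\big)$ to the fields with sum at least~$s$. The constants depend on~$c_0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $v\in V\subset\Z_n^2$, the total weight of the paths from $v$ to $v$ inside $V$ is $\exp\mu(\text{loops in $V$ that visit }v)$; see Chapter~9 of~\cite{LL10}. A path with loop erasure $\xi=(v_0,\ldots,v_k)$ is obtained by attaching to each $v_i$ a closed path that avoids $v_0,\ldots,v_{i-1}$. So all such paths have total weight $\w(\xi)\exp\mu(\text{loops meeting }\xi)$.

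For a thin path, the $i$th closed path lies at distance less than $r/2$ from~$v_i$. Applying the same identity in these balls, we see that the thin paths with loop erasure $\xi$ have total weight
\[
 \preceq\w(\xi)\exp\mu(\text{loops meeting $\xi$ that are not big}).
\]
Multiply by the factor for big loops, and sum over~$\xi$.

(ii) From any site, the probability that the first $s$ steps form a big loop avoiding $F$ is at most $Cs^{-1}e^{-cr^2/s}$ if $s\le r^2$, and at most $Cr^{-2}e^{-cs/r^2}$ otherwise. Multiply by $s^{-1}e^{c's/r^2}$ with $c'$ small, and sum over $s$ and over the starting site. The result is at most $Cn^2/r^2$. Now use Markov's inequality.
\end{proof}

\section{Proofs of the main results}
\label{s_proofs}

\subsection{A finitely dependent field}

Let $r\le n/200$, and let $t$ be large. We construct a random field on $\Z_n^2$, with law~$\IQ$, that imitates $\ell_{tn^2}$. It depends on several deterministic choices, which together we call a \emph{frame}.

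\medskip\noindent\textbf{Colours.}
Choose vertical lines $\{x_1=a_i\}$ and horizontal lines $\{x_2=b_j\}$, with all gaps in $[r,2r]$. A \emph{colour} is a pair $\chi=(i,j)$; it stands for the last vertical and the last horizontal line visited. The $M\asymp n^2/r^2$ colours form a coarse torus. Put $D_\chi=(a_{i-1},a_{i+1})\times(b_{j-1},b_{j+1})$. A \emph{piece} of colour $\chi$ is a path run until it first leaves $D_\chi$. Let $H_\chi(y,\cdot)$ be the exit distribution of $D_\chi$ from~$y$.

Let $\phi_i$ be the tent function that equals $1$ at $a_i$, vanishes on the other vertical lines, and is linear in between. Define $\psi_j$ in the same way for the horizontal lines. To the directed coarse edge $e$ from $(i,j)$ to $(i\pm1,j)$ we attach the measure
\[
 \alpha_e(a_{i\pm1},x_2)=\frac{\psi_j(x_2)}{4|a_{i\pm1}-a_i|}
\]
on the line $\{x_1=a_{i\pm1}\}$. Vertical coarse edges are treated symmetrically. The mass $v_e$ of $\alpha_e$ lies in $[\frac18,\frac12]$ and does not change when $e$ is reversed.

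Let $\alpha_\chi$ and $\beta_\chi$ be the sums of the $\alpha_e$ over the edges entering and leaving~$\chi$. They have the same mass $v_\chi$. The function $g_\chi(x)=\phi_i(x_1)\psi_j(x_2)$ vanishes outside $D_\chi$ and satisfies $(I-P)g_\chi=\alpha_\chi$ in $D_\chi$. So $g_\chi$ is the mean local time of a piece started from the measure $\alpha_\chi$. It follows that
\begin{equation}
\label{flux}
 \alpha_\chi H_\chi=\beta_\chi,\qquad\text{and also}\qquad\sum_\chi g_\chi\equiv1.
\end{equation}

\medskip\noindent\textbf{Counts.}
A vector $(N_e)$ indexed by the directed coarse edges is \emph{balanced} if, at each colour~$\chi$, the incoming and outgoing sums agree. Their common value is denoted by $N_\chi$. Choose a balanced integer vector $\bar N$ with $|\bar N_e-tv_e|\le2\sqrt t$. Choose also one horizontal and one vertical straight directed cycle around the coarse torus; we call them the \emph{winding} cycles.

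Consider these two cycles, the $2M$ cycles of length two, and the $M$ counterclockwise plaquettes. Add to $\bar N$ their indicator vectors, with independent coefficients uniform on $\{1,\ldots,\lfloor\sqrt t\rfloor\}$. The result $N$ is balanced, and $|N_e-tv_e|\le5\sqrt t$. The indicator vectors span the space of balanced vectors, which has dimension $3M+1$. Hence every value of $N$ has probability
\begin{equation}
\label{prob_N}
 \IQ[N]\le C^Mt^{-(3M+1)/2}.
\end{equation}

\medskip\noindent\textbf{Pieces.}
Given $N$, sample for each $e$ independent sites $y_{e,1},\ldots,y_{e,N_e}$ with law $\alpha_e/v_e$, called \emph{junctions}. A colour $\chi$ then has $N_\chi$ incoming junctions $y_a$ and $N_\chi$ outgoing junctions $y'_b$. Independently for each colour, choose a bijection $\pi$ with probability proportional to $\prod_aH_\chi(y_a,y'_{\pi(a)})$. Join each $y_a$ to $y'_{\pi(a)}$ by an independent walk conditioned to leave $D_\chi$ there. Put
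\[
 G_\chi(y,y')=\frac{v_\chi H_\chi(y,y')}{\beta_\chi(y')},\qquad
 W_\chi=\frac{\per\big(G_\chi(y_a,y'_b)\big)}{N_\chi!}.
\]

\medskip\noindent\textbf{The backbone.}
The pieces form closed cycles, and we need a path into which to insert them. Choose a \emph{route}: sites $z_0,\ldots,z_J$ with $J\le C_1M$ and $\|z_s-z_{s-1}\|\le r/1000$. Here $C_1$ is a universal constant, fixed in Section~\ref{s_general}. Sample independent uniform sites $x_s\in\B(z_s,r/1000)$. Given these, sample independent paths $\omega_s$ from $x_{s-1}$ to $x_s$ inside $\B(z_s,r/200)$, with probabilities proportional to $4^{-|\omega_s|}$. We call the $\omega_s$ \emph{links}. The normalizing constants are Green's functions and are bounded below by a positive constant. Also, $\IE|\omega_s|\le Cr^2$.

The frame specifies a run of consecutive links, whose concatenation is called the \emph{spine}, and a partition of the other links into two families. We require that, for every realization:
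\begin{itemize}
\item[(R1)] the spine is thin, and its loop erasure has diameter at least $r/4$ and passes within distance $C_1r$ of every site;
\item[(R2)] every big loop meets the loop erasure of some link of each family.
\end{itemize}

Finally, $\ell$ is the sum of the local times of all the pieces and links, the last site of each being omitted.

\medskip

Given $w_0$ and $A$, call a link \emph{regular} if $|\omega_s|\le Ar^2$. Call a colour $\chi$ \emph{regular} if $W_\chi\ge w_0$ and the total length of its pieces differs from $t\sum_xg_\chi(x)$ by at most $A\sqrt t\,r^2$.

\begin{lem}
\label{l_regular}
For every $\eta>0$ there are $w_0,A,t_0$ such that, for $t\ge t_0$ and any frame, each link and each colour is regular with probability at least $1-\eta$. This remains true conditionally on the coefficients of the winding cycles.
\end{lem}

\begin{proof}
For links, this is Markov's inequality. Fix a colour~$\chi$. We first check that Lemma~\ref{l_perm} applies to $G_\chi$, with $\alpha=\alpha_\chi/v_\chi$, $\beta=\beta_\chi/v_\chi$ and a universal~$\kappa$. The two normalizations follow from~\eqref{flux}.

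Let $d(y)$ be the distance from $y$ to the complement of $D_\chi$, and $d'(y')$ the distance from $y'$ to the nearest corner. Then $\beta(y')\asymp d'(y')/r^2$ and $\alpha\{d\le s\}\le Cs^2/r^2$. We claim that, on the support of~$\alpha$,
\begin{equation}
\label{G_upper}
 G_\chi(y,y')\le\frac{Cr}{d(y)}.
\end{equation}
If $d'(y')\ge r/4$, this follows from the half-plane bound $H_\chi(y,y')\le C/d(y)$. Otherwise, note that $4H_\chi(y,y')$ is the Green's function of $D_\chi$ between $y$ and the inner neighbour of~$y'$. As a function of its second argument, this Green's function is bounded and harmonic within distance $r/2$ of the corner. Extend it by odd reflection in the two sides. The second-difference estimate for harmonic functions (Section~6.3 of~\cite{LL10}) then gives $H_\chi(y,y')\le Cd'(y')/r^2$. This proves~\eqref{G_upper}.

Consequently $\iint G_\chi^{5/2}\,d\alpha\,d\beta\le C\int(r/d)^{3/2}d\alpha\le C$. Also, for small $\delta$, the sites with $d(y)\le\delta r$ have $\alpha$-measure at most $\frac12$, and contribute at most $\frac12$ to $\int G_\chi(\cdot,y')\,d\alpha=1$. By the Harnack inequality, $G_\chi(y,y')\ge c$ for all the other~$y$. So the lemma applies.

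Next, restrict the four plaquettes and the four cycles of length two at $\chi$ to the eight directed edges at~$\chi$. They span a space of dimension seven. So each value of these eight counts has probability at most $Ct^{-7/2}$. Compare with the model in which $N_\chi$ is given and the incoming and outgoing junctions, with their edge labels, are i.i.d.\ samples from $\alpha$ and~$\beta$. There, by Stirling's formula, each of the relevant values has probability at least $ct^{-3}$. Given the counts, the two models agree up to the order of the junctions, and $N_\chi$ takes $O(\sqrt t)$ values. It is therefore enough to prove the claim in the i.i.d.\ model.

In that model, $W_\chi\ge w_0$ with high probability by Lemma~\ref{l_perm}. Weighting its law by $W_\chi$ gives the law of $N_\chi$ independent pieces started from~$\alpha$. Under the latter, the total length has mean $t\sum_xg_\chi(x)+O(\sqrt t\,r^2)$ and variance $O(tr^4)$. So the probability that $W_\chi\ge w_0$ while the length condition fails is at most $C/(w_0A^2)$.
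\end{proof}

Let $\RR$ be the event that all colours and links are regular. By~\eqref{flux}, on $\RR$ the sum $T=\sum_x\ell(x)$ satisfies~\eqref{window} with $A_0=2AC_1$. We use this value of $A_0$ to define $\bar\IP_{n,t}$. The next proposition is the key step.

\begin{prop}
\label{p_dom}
For any frame, any set $F$ of fields, and any $h\ge1$,
\begin{equation}
\label{eq_dom}
 \IQ[\RR,\ \ell\in F]\le(Ch)^{CM}\,\bar\IP_{n,t}[F]+C^Me^{-chM}.
\end{equation}
The constants depend only on $C_1$, $w_0$ and~$A$.
\end{prop}

\begin{proof}
\emph{Step 1: the pieces.}
Give a configuration of counts, junctions, bijections and pieces the mass $\prod_e(N_e!)^{-1}\prod_\omega4^{-|\omega|}$, where $\omega$ runs over the pieces. Allow $N$ to be any nonnegative balanced vector, and call the resulting measure~$\Lambda$. By the definitions, on the support of~$\IQ$,
\[
 \frac{d\Lambda}{d\IQ}=\frac1{\IQ[N]}\prod_\chi\Big(W_\chi\cdot N_\chi!
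 \prod_{e\text{ leaving }\chi}\frac{(v_e/v_\chi)^{N_e}}{N_e!}\Big).
\]
The multinomial probability that multiplies $W_\chi$ is at least $ct^{-3/2}$. By~\eqref{prob_N}, the law of the pieces therefore satisfies
\begin{equation}
\label{Q_Lambda}
 \IQ\le C^Mt^{-1/2}\Lambda\qquad\text{when all colours are regular.}
\end{equation}

Decomposing permutations into cycles shows that $\Lambda$ is the exponential of a measure on cycles. This measure gives a closed sequence of $k$ pieces the weight $\frac1k\prod_\omega\w(\omega)$. Such a cycle is a loop together with a colouring, and it has the same weight as the underlying loop has under~$\mu$. The loop is big, because it visits two distinct parallel lines.

If the loop visits both a vertical and a horizontal line, its colouring is unique: it is given by the last lines visited. Otherwise the loop avoids all the vertical lines or all the horizontal ones, and it has at most two colourings. We label the colourings of each loop as first and, where it exists, second.

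\smallskip
\emph{Step 2: the backbone.}
Call the spine and the other links \emph{segments}, and let $k+1$ be their number. A realization of the sites $x_s$ and the links has probability at most $(C/r^2)^{J+1}\prod_s4^{-|\omega_s|}$. If the spine consists of $J'$ links, a given path can be cut into $J'$ regular links in at most $(Ar^2+1)^{J'-1}$ ways. Since $k=J-J'$, a given sequence of segments $\omega^{(0)},\ldots,\omega^{(k)}$ arises from regular links with probability at most
\begin{equation}
\label{segments}
 C^Mr^{-2(k+2)}\prod_{i=0}^k4^{-|\omega^{(i)}|}.
\end{equation}
In the same way, a given spine $\omega$ arises from regular links with probability at most $C^Mr^{-4}4^{-|\omega|}$.

Given the backbone, assign each cycle to a segment as follows. A cycle with the first colouring goes to the spine if it meets the loop erasure of the spine. If not, it goes to the earliest link of the first family whose loop erasure it meets. A cycle with the second colouring goes to the earliest link of the second family whose loop erasure it meets. This is possible by~(R2).

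Under $\Lambda$, the collections of cycles assigned to different segments have a product law. Since no segment receives two colourings of the same loop, the factor for a segment $\omega$ is
\[
 \preceq\exp\mu\big(\text{big loops meeting }\LE(\omega)\big).
\]
Let $Y$ be the total length of the cycles not assigned to the spine.

\smallskip
\emph{Step 3: the case $Y\le hn^2$.}
All segments are thin. Use~\eqref{Q_Lambda} and~\eqref{segments}, and apply Lemma~\ref{l_loops}~(i) to each segment, with its endpoints fixed and with its own set of variables. We obtain
\[
 \IQ[\RR,\ Y\le hn^2,\ \ell\in F]\le C^Mt^{-1/2}r^{-2(k+2)}
 \sum\prod_{i=0}^k4^{-|\tilde\omega^{(i)}|}.
\]
The sum is over the sequences of paths $\tilde\omega^{(0)},\ldots,\tilde\omega^{(k)}$ that can be concatenated and satisfy two conditions. First, the concatenation has local times in~$F$, and its length satisfies~\eqref{window}. Second, the $k$ paths that do not correspond to the spine have total length at most $Chn^2$.

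A given concatenation arises from at most
\[
 \binom{\lfloor Chn^2\rfloor+k}{k}\le(Chr^2)^k(M/k)^k\le(Chr^2)^ke^M
\]
sequences. The sum of $4^{-|\omega|}$ over all paths with local times in $F$ and length as in~\eqref{window} is at most $C\sqrt t\,n^4\,\bar\IP_{n,t}[F]$. The powers of $t$ cancel, $k\le C_1M$, and $n^4/r^4\le C^M$. This gives the first term of~\eqref{eq_dom}.

\smallskip
\emph{Step 4: the case $Y>hn^2$.}
Each cycle counted in $Y$ avoids the loop erasure of the spine, or all vertical lines, or all horizontal lines. Each of these three sets satisfies the assumption of Lemma~\ref{l_loops}~(ii); for the first one this follows from~(R1). So, uniformly in the spine, these cycles have $\Lambda$-mass at most $C^Me^{-cj}$ on the event $jr^2\le Y<(j+1)r^2$.

On that event and on~$\RR$, the length of the spine together with its own cycles lies in a deterministic interval of length $C\sqrt t\,n^2$. Apply Lemma~\ref{l_loops}~(i) to the spine only, and sum out the other links. This gives
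\[
 \IQ[\RR,\ jr^2\le Y<(j+1)r^2]\le C^Mt^{-1/2}r^{-4}\cdot\sqrt t\,n^4\cdot e^{-cj}\le C^Me^{-cj}.
\]
Summing over $j\ge\lfloor hn^2/r^2\rfloor$ gives the second term of~\eqref{eq_dom}.
\end{proof}

\subsection{Proof of Theorem~\ref{t_general}}
\label{s_general}

Put $r=\lfloor m/200\rfloor$. Since $m\ge C\vr$, we may assume that $r$ is large and that $\vr\le r$.

\medskip\noindent\textbf{A frame on $\Z_n^2$.}
Choose the lines and the winding cycles arbitrarily. Take $\bar N_e=\lfloor tv_e\rfloor$, which is balanced because $v_e$ is symmetric. The route has steps of length comparable to $r/1000$. It first follows a snake through the torus, whose rows are between $r$ and $2r$ apart and which stays at distance at least $r$ from itself across the sides of a fundamental domain. This part is the spine, and it satisfies~(R1).

The route then goes four times around each line of a grid of mesh about $r/10$. Two of these turns are given to each family, and the connecting links to either one. The loop erasures of consecutive links form a connected set. Hence, for every site, the loop erasures of each family contain a circuit surrounding it within distance $r/2$. This gives~(R2). The route can be chosen so that each ball of radius $r$ contains a bounded number of the~$z_s$.

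Condition on the coefficients of the two winding cycles. The configuration is then a function of independent variables attached to coarse edges, plaquettes, colours, sites of the route and links. For $\chi=(i,j)$, consider the rectangle $[a_i,a_{i+1})\times[b_j,b_{j+1})$. Let $F_\chi$ be the event that $\ell(x+\cdot)\notin\G$ for some $x$ in this rectangle. Let $\mathcal B_\chi$ be the event that $F_\chi$ occurs, or $\chi$ is irregular, or some link with $z_s$ in the rectangle is irregular.

The event $\mathcal B_\chi$ depends only on the variables located within distance $20r$ of $o=(a_i,b_j)$. So it is independent of the family of all but at most $d$ of the other such events, where $d$ is universal. We will show that
\begin{equation}
\label{LLL_hyp}
 \IQ[\mathcal B_\chi]\le\eps_*:=\frac1{e(d+1)}.
\end{equation}

\medskip\noindent\textbf{A frame on $\Z_m^2$.}
Identify $\B(o,40r)$ with a ball in $\Z_m^2$, and choose a frame there as follows.
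\begin{itemize}
\item Copy the lines that meet $\B(o,30r)$, and fill the rest of the torus with lines having admissible gaps.
\item If a winding cycle of the large frame passes through $\B(o,25r)$, continue it straight around the small coarse torus. Take $\bar N$ equal to $\lfloor tv_e\rfloor$ plus these cycles with their conditioned coefficients. Choose the winding cycles of the small frame away from $\B(o,30r)$.
\item Copy the maximal runs of the route inside $\B(o,30r)$. Join them into one route by links that stay outside $\B(o,25r)$. If the original route starts or ends in $\B(o,30r)$, the new one starts or ends with the same run. Among the added links, include a straight spine of length~$r$, and two families of circuits around all the sites outside $\B(o,28r)$.
\end{itemize}
The sites of $\B(o,28r)$ are surrounded by the copied circuits, so~(R2) holds. The small frame has a bounded number of colours and links, and $m/r$ is bounded. Hence both frames are admissible for one universal~$C_1$.

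Let $\IQ'$ be the law associated with the small frame. Near~$o$ the two constructions coincide, so $\IQ[F_\chi]=\IQ'[F_\chi]$. By Proposition~\ref{p_dom} on $\Z_m^2$, where $M$ is bounded,
\[
 \IQ[F_\chi]\le\IQ'[\RR^c]+(Ch)^C\big(1-\bar p(m,t)\big)+Ce^{-ch}.
\]
We now fix the constants in the following order. First choose $\eta$ in Lemma~\ref{l_regular} so that both $\IQ'[\RR^c]$ and the probability of the irregularities in $\mathcal B_\chi$ are at most $\eps_*/4$. This fixes $w_0$, $A$, $A_0$ and the constants of Proposition~\ref{p_dom}. Then choose $h$ so that $Ce^{-ch}\le\eps_*/4$. Finally choose $\eps_0$ so that $(Ch)^C\eps_0\le\eps_*/4$. This proves~\eqref{LLL_hyp}.

\medskip\noindent\textbf{Conclusion.}
The Lov\'asz local lemma (Lemma~5.1.1 of~\cite{AS16}) says that, under~\eqref{LLL_hyp}, none of the $M$ events $\mathcal B_\chi$ occurs with probability at least $(1-\frac1{d+1})^M\ge2^{-M}$. Average over the winding coefficients, and apply Proposition~\ref{p_dom} on $\Z_n^2$:
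\[
 2^{-M}\le\IQ\big[\RR,\ \ell\in E^{\Z_n^2}\big]\le(Ch)^{CM}\bar p(n,t)+C^Me^{-chM}.
\]
For a large universal $h$, the last term is at most $2^{-M-1}$. Since $M\le Cn^2/m^2$, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{t_main}}

Write $t=t_m$ and $K=K_m$.

\medskip\noindent\textbf{The lower bound.}
We have $p(m,t+\sigma)\ge\frac12$. Apply Lemma~\ref{l_scale}~(i) with $\eta=\eps_0$, and use monotonicity in time. We get $\bar p(\lfloor m/L\rfloor,t')\ge1-\eps_0$ for $t'=t+\sigma C'\sqrt t$, with a universal~$C'$. By Theorem~\ref{t_general}, $\bar p(n,t')\ge\exp(-Cn^2/m^2)$. By monotonicity again, $p(n,t'+\sigma A_0\sqrt{t'})\ge\bar p(n,t')$. This gives~\eqref{eq_lower}.

\medskip\noindent\textbf{The upper bound.}
Let $\eta$ be a small universal constant, to be fixed at the end, and take $L$ from Lemma~\ref{l_scale}. The constants $C_2,C_3,C_4$ below are chosen in this order, depending on~$\eta$. Let $r_0$ be the power of two in $[2Lm,4Lm)$. For $0\le j\le j_*:=\lfloor\log_2\sqrt t\rfloor$, put $r_j=2^{-j}r_0$ and $m_j=\lceil2^{-j}m\rceil$.

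By~\eqref{df_K}, $p(m_j,t-2\sigma K2^j\sqrt t)\le\frac12$. So, by Lemma~\ref{l_scale}~(ii), there is $C_2$ such that
\begin{equation}
\label{s_j}
 q(r_j,s_j)\ge1-\eta\quad\text{whenever }s_j:=t-\sigma C_2K2^j\sqrt t>0.
\end{equation}

Partition the torus into $M\asymp n^2/r_0^2$ rectangles with sides in $[2r_0,4r_0]$. These are the \emph{cells} of depth~$0$. Split each cell of depth $j<j_*$ into four, as evenly as possible. A cell of depth~$j$ then has sides in $[2r_j,4r_j]$, and we fix an $r_j$-square inside it.

Let $T=\lfloor(t-\sigma C_4K\sqrt t)n^2\rfloor$, which we may assume to be positive. (If $T=0$, use a slightly smaller $C_4$ and monotonicity.) Let $S=\lceil K\sqrt t\,n^2\rceil$. We use Lemma~\ref{l_SLT}~(ii), with the upper domination if $\sigma=1$ and the lower one if $\sigma=-1$. The horizon is thus $T+2\sigma S$. As $t$ and $r_0$ are large, $\IP[\OO^c]\le e^{-2M}$. Let $\mathcal A=\OO\cap\{\ell\in E^{\Z_n^2}\}$.

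Put $b=C_3K\sqrt t$. Define the \emph{charge} of a cell $R$ of depth~$j$ by
\[
 k(R)={\mathbf 1}\{\bar\LL(R)\le s_j-b\}\ \ (\sigma=1),\qquad
 k(R)=\Big\lfloor\frac{\bar\LL(R)}{s_j+b}\Big\rfloor\ \ (\sigma=-1).
\]
We claim that, for disjoint cells $R_i$ and positive integers $k_i$ with sum~$D$,
\begin{equation}
\label{peierls}
 \IP\big[\mathcal A,\ k(R_i)=k_i\text{ for all }i\big]\le(2\sqrt\eta)^D .
\end{equation}
Indeed, on this event each $R_i$, of depth $j$ say, satisfies one of two alternatives:
\begin{itemize}
\item[(a)] its soup at level $k_is_j$ belongs to $E^B$;
\item[(b)] $\Delta(R_i)\ge k_ib$ and $\bar\LL(R_i)\le2k_i(1+C_2+C_3)Kt$.
\end{itemize}
Alternative~(a) has probability at most $\eta^{k_i}$, independently for different cells. This follows from~\eqref{s_j}; when $\sigma=-1$, we split the soup into $k_i$ independent soups of level~$s_j$.

For~(b), take $C_3\ge1+C_2$ and use Lemma~\ref{l_SLT}~(i) with $\lambda=(8C_\kappa\sqrt t)^{-1}$. Under~(b), the $i$th term of the exponent there is at least $k_iC_3/(16C_\kappa)$. So, for large $C_3$, alternative~(b) holds on all cells of a given subfamily with probability at most $\prod\eta^{k_i}$, the product being over that subfamily.

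There are at most $2^D$ ways to distribute the cells between (a) and~(b). In each of them, one alternative carries charge at least $D/2$. This proves~\eqref{peierls}.

Now explore the cells. Start with those of depth~$0$, and split every explored cell of positive charge, until depth~$j_*$ is reached. Let $D_j$ be the total charge of the explored cells of depth~$j$. We claim that
\begin{equation}
\label{some_j}
 D_j\ge2^{j/2}M\quad\text{for some }j\le j_*.
\end{equation}
Suppose not. The explored cells that are not split form a partition of the torus. Those of depth $j$ and charge zero satisfy $\sigma(t-\bar\LL(R))\le CK2^j\sqrt t$, and they occupy a fraction at most $C2^{-3j/2}$ of the torus. The charged cells of depth $j_*$ satisfy $\sigma(t-\bar\LL(R))\le Ck(R)Kt$. Hence the average of $\sigma(t-\LL(x))$ over the torus is at most
\[
 CK\sqrt t\sum_{j\ge0}2^{-j/2}+CKt\,2^{-3j_*/2}\le CK\sqrt t,
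\]
where $C$ does not depend on $C_4$. But the total time is fixed, so this average equals $\sigma\big(t-(T+2\sigma S)n^{-2}\big)\ge(C_4-3)K\sqrt t$. For large $C_4$ this is a contradiction, and~\eqref{some_j} follows.

Let $j$ be the first index as in~\eqref{some_j}, and let $D=D_j$. At depth $i\le j$, the charge $D_i$ is distributed among at most $4D_{i-1}$ cells, or among $M$ cells if $i=0$. Since $D_i<2^{i/2}M$ for $i<j$, there are at most $C_5^D$ possible explorations up to depth~$j$, where $C_5$ does not depend on~$\eta$. Applying~\eqref{peierls} to the charged cells of depth~$j$, we get
\[
 \IP[\mathcal A]\le\sum_{j\ge0}\ \sum_{D\ge2^{j/2}M}(2C_5\sqrt\eta)^D\le e^{-2M}
\]
for $\eta$ small enough. Therefore $p(n,t-\sigma C_4K\sqrt t)\le2e^{-2M}\le e^{-M}$. Since $M\ge cn^2/m^2$, this proves~\eqref{eq_upper}.\qed

\end{document}
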